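\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,booktabs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\wild}{{\star}}

\title{The phase transition of nondeterministic walks\\ with several protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nondeterministic walk is a sequence of sets of steps. It models a line of network nodes that can encapsulate or decapsulate certain protocols, and it is an excursion when a packet can cross the line and arrive unchanged. The probability of this event is known for one protocol, and de Panafieu and Wallner asked what happens with several.

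We prove that there is a sharp phase transition, for any number of protocols and any nondeterministic steps of Dyck or Motzkin type. The parameter is the density of nodes that have every capability. Below a threshold, excursions are exponentially rare and a linear number of nodes must be bypassed. Above it, the probability converges exponentially fast to a positive limit given by a product formula. The threshold is at most $1/2$, unless some finite pattern of nodes blocks every packet. We also prove the sharp transition for noncrossing perfect matchings in $G(n,p)$ that was predicted in the physics of RNA folding.

\medskip
\noindent\textbf{Keywords.} Nondeterministic walks, encapsulation, noncrossing matchings, sharp phase transition, random RNA.
\end{abstract}

\section{Introduction}

A Dyck path records the height of a stack that holds a single kind of symbol. De Panafieu, Lamali, and Wallner~\cite{PLW,PW} replaced each step of such a path by a set of permitted steps, in order to describe network nodes that wrap packets in a protocol or unwrap them. With one protocol the state of a packet is an integer, and the kernel method gives the probability that a random line of nodes can be crossed. With several protocols the state is a word, and the reachable states are no longer described by a minimum and a maximum. The conclusion of~\cite{PW} poses this case as an open problem and suggests a probabilistic attack. We carry one out, and determine the asymptotic regime everywhere except at a single critical value.

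\paragraph{Classical walks.}
Fix a number $k\ge1$ of protocols. A \emph{stack} is a finite word over $\{1,\dots,k\}$. The \emph{push} $a$ puts the symbol $a$ on top of the stack. The \emph{pop} $\bar a$ removes the top symbol, and can be applied only if that symbol is $a$. The step $0$ does nothing. The step set $\Sigma$ consists of all pushes and pops in the \emph{Dyck case}, and also contains $0$ in the \emph{Motzkin case}. A \emph{walk} is a finite sequence of steps. It is
\begin{itemize}
\item a \emph{meander} if it can be applied to the empty stack;
\item a \emph{comeander} if it takes some stack to the empty stack;
\item an \emph{excursion} if it takes the empty stack to itself.
\end{itemize}

\paragraph{Nondeterministic walks.}
The following notions are those of~\cite{PW} when $k=1$.

\begin{definition}[N-walks]
An \emph{N-step} is a nonempty subset of $\Sigma$. The N-step $\wild=\Sigma$ is the \emph{wildcard}. An \emph{N-walk} is a sequence $w=w_1\cdots w_n$ of N-steps, and a walk is \emph{compatible} with $w$ if its $i$th step lies in $w_i$ for each $i$. We call $w$ an \emph{N-meander}, \emph{N-comeander}, or \emph{N-excursion} if some compatible walk is of the corresponding kind. We call $w$ \emph{dead} if no compatible walk can be applied to any stack.
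\end{definition}

For example, $\{1\}\{2,\bar2\}\{\bar1,\bar2\}\{\bar1\}$ is an N-excursion, while $\{1\}\{\bar2\}$ is dead.

\begin{definition}[Random N-walks]
Let $S\ne\{\wild\}$ be a set of N-steps containing $\wild$, and let $\mu$ be a probability distribution with support $S\setminus\{\wild\}$. Under $\PP_p$, the N-steps $w_t$ are independent with law
\[
\mu_p=(1-p)\mu+p\,\delta_\wild .
\]
We write $e_n(p)$ for the probability that $w_1\cdots w_n$ is an N-excursion. The probabilities that it is an N-meander and an N-comeander decrease with $n$; their limits are $\theta^+(p)$ and $\theta^-(p)$.
\end{definition}

Every distribution on N-steps other than $\delta_\wild$ is of the form $\mu_p$ with $p<1$.

\subsection{Main results}

For one protocol, the asymptotic regime is read off from two drifts~\cite[Section~3]{PW}. The following quantity replaces them. The \emph{balance} of an N-walk is its number of wildcards minus its number of other N-steps. Let $b(w)$ be the largest balance that can be obtained by erasing from $w$ disjoint factors that are N-excursions.

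\begin{theorem}\label{th:main}
For every $k$, $S$, and $\mu$ there is a threshold $p_c\in[0,1]$ such that the following holds for $0\le p<1$, with constants $c=c(\mu,p)>0$.
\begin{enumerate}
\item[(i)] If $p<p_c$, then $e_n(p)=\bigO(e^{-cn})$. Moreover, with probability $1-\bigO(e^{-cn})$, at least $cn$ N-steps must be deleted from $w_1\cdots w_n$ to obtain an N-excursion.
\item[(ii)] If $p>p_c$, then $\theta^+(p)$ and $\theta^-(p)$ are positive, and
\[
e_n(p)=\theta^+(p)\,\theta^-(p)+\bigO(e^{-cn}),
\]
where $n$ is even in the Dyck case.
\item[(iii)] If some N-walk over $S$ is dead, then $p_c=1$. Otherwise
\[
p_c=\inf\{p:\ \E_p\,b(w_1\cdots w_m)>0\text{ for some }m\}\le\tfrac12 .
\]
\end{enumerate}
\end{theorem}

So there is no intermediate phase, in which $e_n$ decays slowly, oscillates, or is kept small by a sublinear number of defects. Above the threshold, the only obstructions that matter sit at the two ends of the line. By Fubini's theorem, (i) or (ii) applies to almost every distribution on $S$.

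If every N-step contains both a push and a pop, then $\theta^\pm=1$ and the theorem is a zero--one law. For instance, let $\mu$ be uniform on the N-steps $\{a,\bar a\}$ in the Dyck case, so that an ordinary node handles exactly one protocol. The N-excursions without wildcards are the closed walks from a given vertex of the $k$-regular tree, and at most $(2\sqrt{k-1})^n$ of them have length~$n$~\cite{Kesten}. Every N-excursion arises from one of these by turning some N-steps into wildcards. Hence
\[
e_n(p)\le\Big(2\sqrt{k-1}\,\big(p+\tfrac{1-p}{k}\big)\Big)^n .
\]
For $k\ge3$ this gives $0<p_c\le1/2$, and the limit of $e_{2n}(p)$ jumps from $0$ to $1$ at $p_c$. For one protocol the limit is continuous; see Table~\ref{tab:summary}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lcc}
\toprule
N-steps & Transition & Limit above the transition\\
\midrule
$k=1$: $\{1\},\{\bar1\},\wild$ \ \cite{PW} & $\max(x,y)=\frac12$ & $\frac{(1-2x)(1-2y)}{(1-x)(1-y)}$\\
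$k\ge3$: all $\{a,\bar a\}$ (uniform), $\wild$ & $0<p_c\le\frac12$ & $1$\\
any $S$ without dead N-walks & $p_c\le\frac12$ & $\theta^+\theta^-$\\
any $S$ with a dead N-walk & $p_c=1$ & ---\\
\bottomrule
\end{tabular}
\caption{The limit of $e_{2n}(p)$. In the first row, $x=\mu_p(\{1\})$ and $y=\mu_p(\{\bar1\})$.}
\label{tab:summary}
\end{table}

Our second result treats the variant in which each pair of nodes is compatible independently of the other pairs. A matching of $\{1,\dots,n\}$ is \emph{noncrossing} if it has no two edges $\{i,j\}$, $\{i',j'\}$ with $i<i'<j<j'$.

\begin{theorem}\label{th:graph}
There is a constant $p_c^{G}\in[1/4,1/2]$ such that for each $p\ne p_c^G$ and some $c=c(p)>0$, the following holds with probability $1-\bigO(e^{-cn})$. If $p<p_c^G$, every noncrossing matching in $G(n,p)$ misses at least $cn$ vertices. If $p>p_c^G$ and $n$ is even, $G(n,p)$ has a noncrossing perfect matching.
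\end{theorem}

\subsection{Motivation and related work}

\paragraph{Networks and encapsulations.}
An N-step lists the operations available at a node, and an N-excursion is a feasible path in the sense of~\cite{LFCP}. The works~\cite{PLW,PW} obtain the probability of feasibility for one protocol from algebraic generating functions. We know of no earlier result on the transition for a line with several protocols.

\paragraph{Random RNA and free groups.}
Any rule that says which letters of a finite alphabet may be paired is captured by taking one protocol for each permitted ordered pair. An N-excursion is then a word that folds without crossings or unpaired letters. Examples are RNA strands under Watson--Crick pairing and words that are trivial in a free group. For such words without wildcards, Vladimirov~\cite{Vlad} and Gadgil and Krishnapur~\cite{GK} showed that a positive fraction of the letters stays unpaired. A transition between perfect and imperfect folding was put forward by Valba, Tamm, and Nechaev~\cite{VTN}. Lokhov, Valba, Tamm, and Nechaev~\cite{LVTN} studied it in $G(n,p)$. They gave the lower bound $1/4$, heuristic estimates, and simulations indicating a step at $p\approx0.379$; models with letters were simulated in~\cite{LVNT}. Theorem~\ref{th:graph} proves that this step exists.

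\paragraph{Sharp transitions.}
General theorems such as~\cite{FK} can bound the width of a threshold window for each $n$. They do not show that the window has a limiting position, or that decay is exponential outside it. For percolation, such statements follow from differential inequalities~\cite{AB,DT}, and our inequalities \eqref{eq:slide} and \eqref{eq:AB} are modeled on those of~\cite{DT} and~\cite{AB}, respectively. The usual derivations rest on independence between disjoint regions of the state space. This fails here, because one N-step acts on all reachable stacks at once. We use instead that an N-excursion can be inserted anywhere into another one.

\subsection{Outline of the paper}

Section~\ref{sec:tools} recalls two inequalities for product measures. Section~\ref{sec:matchings} translates N-excursions into matchings, treats $p<p_c$, and derives the product formula from the condition $\E_p b>0$. Section~\ref{sec:sharp}, the core of the paper, shows that this condition holds for every $p>p_c$. Section~\ref{sec:graph} proves Theorem~\ref{th:graph}.

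\section{Techniques from discrete probability}\label{sec:tools}

A measurable function $f$ of $w$ with values in $[0,1]$ is \emph{decreasing} if turning N-steps into wildcards never increases it. Then $\E_pf$ is nonincreasing in $p$. Let $w^t$ be $w$ with $w_t$ replaced by $\wild$. The \emph{influence} of position $t$ at parameter $p$ is
\[
J_t(f)=\E_p\big[f(w)-f(w^t)\big]\ge0 .
\]

\begin{lemma}[Russo's inequality~\cite{Russo}]\label{lem:russo}
For a decreasing function $f$, a finite set $\Lambda$ of positions, and $p'<p''<1$,
\[
\E_{p'}f-\E_{p''}f\ \ge\ \int_{p'}^{p''}\sum_{t\in\Lambda}J_t(f)\,dp .
\]
\end{lemma}

\begin{proof}
Raise the parameter from $p$ to $p+\varepsilon$ on $\Lambda$ only. The expectation of $f$ becomes a polynomial in $\varepsilon$ that is at least $\E_{p+\varepsilon}f$ and has derivative $-(1-p)^{-1}\sum_{t\in\Lambda}J_t(f)$ at $0$. So the nondecreasing function $-\E_pf$ has derivative at least $\sum_{t\in\Lambda}J_t(f)$ almost everywhere, and we integrate.
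\end{proof}

We also use the logarithmic Sobolev inequality for finite product spaces~\cite{DSC}. For every function $\psi$ of finitely many N-steps,
\[
\Ent(\psi^2):=\E\Big[\psi^2\log\frac{\psi^2}{\E\psi^2}\Big]\le C_0\sum_t\E\Var_t(\psi).
\]
Here $\Var_t$ is the variance in $w_t$ alone, and $C_0$ depends only on a lower bound for $\min_{s\in S}\mu_p(s)$. The next consequence follows an argument of Falik and Samorodnitsky~\cite{FS}.

\begin{lemma}\label{lem:variance}
Let $g$ be a decreasing function of finitely many N-steps, with variance $V>0$, and let $J=\sum_tJ_t(g)$. Then $J>0$ and $V\log\big(V/(4J^2)\big)\le C_0J$.
\end{lemma}

\begin{proof}
Put $\psi=g-\E g$, and let $\E_t$ average over $w_t$. Writing $\psi$ as a sum of martingale differences gives $\E|\psi|\le\sum_t\E|g-\E_tg|\le2J$. Since $0\le g(w)-g(w^t)\le1$, we have $\E\Var_t(g)\le J_t(g)$, and so $\Ent(\psi^2)\le C_0J$. Jensen's inequality for the probability measure with density $\psi^2/V$ gives $\Ent(\psi^2)\ge V\log\big(V/(\E|\psi|)^2\big)$.
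\end{proof}

\section{N-excursions and noncrossing matchings}\label{sec:matchings}

\subsection{Matchings and reductions}

From now on we view N-walks as words over $S$, and call N-excursions \emph{feasible}. The empty word is feasible. We write $w[i,j]=w_i\cdots w_j$, and call the interval $[i,j]$ feasible if this word is.

A letter is \emph{idle} if it contains $0$. We write $s\to s'$ if $a\in s$ and $\bar a\in s'$ for some protocol $a$. A \emph{matching} of $w$ is a noncrossing set of arcs $(i,j)$ with distinct endpoints, $i<j$ and $w_i\to w_j$, such that every non-idle position is an endpoint. Pairing each pop with the push that it undoes shows that $w$ is feasible if and only if it has a matching. The interval spanned by an arc is then feasible too. We will use three facts repeatedly.
\begin{itemize}
\item[(F1)] Enlarging letters, in particular turning them into wildcards, preserves feasibility.
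\item[(F2)] Inserting a feasible word anywhere preserves N-excursions, N-meanders, and N-comeanders.
\item[(F3)] The \emph{mirror map}, which reverses a word and exchanges each $a$ with $\bar a$, preserves feasibility and $b$. It exchanges N-meanders and N-comeanders.
\end{itemize}

We say that $w$ \emph{reduces} to $y$, written $w\Rightarrow y$, if $y$ is obtained by erasing disjoint feasible factors of $w$. By (F2) this relation is transitive, and $w$ is feasible whenever $y$ is.

\subsection{Below the threshold}

We define the threshold by
\begin{equation}\label{eq:pc}
p_c=\sup\Big\{p:\ \limsup_{n\to\infty}e_n(p)^{1/n}<1\Big\},
\end{equation}
with $\sup\emptyset=0$. By (F1), $e_n(p)$ decays exponentially for every $p<p_c$. By (F2) we have $e_{n+n'}\ge e_ne_{n'}$, so Fekete's lemma gives
\begin{equation}\label{eq:subexp}
\lim_{n\to\infty}e_{2n}(p)^{1/n}=1\qquad\text{for }p>p_c .
\end{equation}

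\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
By monotonicity we may assume $0<p<p_c$. For each letter $s$, one of the words $s\wild$ and $\wild s$ is feasible. So if deleting $d$ letters makes $w[1,n]$ feasible, then inserting $d$ wildcards does too. For given positions of the inserted wildcards, this has probability at most $p^{-d}e_{n+d}(p)$. The probability that $\eta n$ deletions suffice is therefore at most
\[
\sum_{d\le\eta n}\binom{n+d}{d}p^{-d}e_{n+d}(p),
\]
which is exponentially small if $\eta>0$ is small enough.
\end{proof}

\subsection{Splittings and the product formula}

A splitting gives each letter a default role, under which words behave as if there were a single protocol.

\begin{definition}[Splitting]
A \emph{splitting} is a partition of $S$ into possibly empty sets $U$, $D$, $F$ (up, down, flat) such that $\wild\in U$, the letters of $F$ are idle, and $s\to s'$ for all $s\in U$ and $s'\in D\cup\{\wild\}$.
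\end{definition}

In particular, letters of $U$ contain a push and letters of $D$ contain a pop. Let $\sigma$ be $1$ on $U$, $-1$ on $D$, and $0$ on $F$, and extend it additively to words. Erasing flat letters and factors in $UD$ as long as possible yields the \emph{normal form}
\begin{equation}\label{eq:normal}
w\Rightarrow\text{a word in }D^iU^h,\qquad i=-\min_{y\text{ prefix of }w}\sigma(y),\qquad h=\sigma(w)+i .
\end{equation}

\begin{lemma}\label{lem:dead}
If no N-walk over $S$ is dead, then $S$ has a splitting.
\end{lemma}

\begin{proof}
Call $s_r\cdots s_0$ a \emph{chain} if its letters are non-idle, $s_0$ contains no push, and $s_l\not\to s_{l-1}$ for $1\le l\le r$. Let $D$ be the set of first letters of chains. If $s_r$ contained no pop, every walk compatible with the chain would have a push directly followed by a pop of another protocol, and the chain would be dead. So every letter of $D$ contains a pop. Thus $\wild\to s'$ for all $s'\in D$, and $\wild\notin D$.

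Let $U$ consist of $\wild$ and the non-idle letters outside $D$, and let $F$ be the rest. A non-idle letter $s\notin D$ contains a push and satisfies $s\to s'$ for all $s'\in D$, since otherwise it would start a chain.
\end{proof}

\begin{lemma}\label{lem:balanced}
Suppose that $S$ has a splitting. If all prefixes and suffixes of $y$ have nonnegative balance, then $y\Rightarrow\wild^M$ for some $M$ that is at least the balance of $y$.
\end{lemma}

\begin{proof}
The balance is at most $\sigma$, so the normal form $y'$ of $y$ is a word over $U$. Each erased wildcard is erased together with a later letter of $D$. Hence the balance of a suffix does not decrease in passing from $y$ to $y'$. Now repeatedly erase the last letter of $y'$ that is not a wildcard, together with the wildcard that follows it. This preserves the total balance and keeps all suffix balances nonnegative, so it can be continued until only wildcards remain.
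\end{proof}

\begin{proposition}\label{prop:criterion}
Suppose that $S$ has a splitting and that $\E_p\,b(w[1,m])>0$ for some $m$. Then $p\ge p_c$, and $e_n(p)=\theta^+(p)\theta^-(p)+\bigO(e^{-cn})$ for some $c>0$, with $n$ even in the Dyck case.
\end{proposition}

\begin{proof}
Let $\kappa=\E_p\,b(w[1,m])/m\in(0,1]$ and fix $0<\eta\le\kappa/4$. Cut $w=w[1,n]$ into blocks of length $m$ and a shorter remainder. In each block, erase feasible factors so as to attain $b$. Let $Z_t$ be the balance of the surviving letters among the first $t$ positions. By Hoeffding's inequality, with probability $1-\bigO(e^{-cn})$,
\[
|Z_t-\kappa t|\le\eta\kappa n/2\qquad\text{for all }0\le t\le n .
\]
On this event, let $t_1$ and $t_2$ be the first times at which $Z$ attains its minimum and its maximum. Then $t_1\le\eta n$, $n-t_2\le\eta n$, and $Z_{t_2}-Z_{t_1}\ge Z_n\ge2\eta n$. Cutting $w$ after $t_1$ and after $t_2$ splits no erased factor, and Lemma~\ref{lem:balanced} applies to the letters that survive in between. Therefore
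\begin{equation}\label{eq:middle}
w\Rightarrow x\,\wild^M z,\qquad x=w[1,t_1],\quad z=w[t_2+1,n],\qquad |x|,|z|\le\eta n,\quad M\ge|x|+|z| .
\end{equation}
In particular, $2\eta n+1$ deletions suffice to make $w$ feasible. As $\eta$ is arbitrarily small, Theorem~\ref{th:main}(i) gives $p\ge p_c$.

If $x$ is an N-meander, then $x\wild^{|x|}$ is feasible, because the wildcards can undo the steps of $x$ in reverse order. Likewise, $\wild^{|z|}z$ is feasible if $z$ is an N-comeander. When both hold, $w$ reduces to $\wild^{M-|x|-|z|}$. This word is feasible: in the Motzkin case wildcards are idle, and in the Dyck case its length has the parity of $n$. So on our event, $w$ is feasible if and only if its first half is an N-meander and its second half is an N-comeander. If $a_n^+$ and $a_n^-$ are the probabilities of N-meanders and N-comeanders of length $n$, then
\[
e_n(p)=a^+_{\lfloor n/2\rfloor}\,a^-_{\lceil n/2\rceil}+\bigO(e^{-cn}).
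\]

It remains to bound the speed at which $a_n^\pm$ converges. Suppose that \eqref{eq:middle} holds and that $x$ is an N-meander. Erase $x\wild^{|x|}$, put $z$ in normal form, and cancel its down letters against wildcards. What is left is a word over $U$, so $w$ is an N-meander. Hence $a^+_{\lfloor n/2\rfloor}-a_n^+=\bigO(e^{-cn})$, and summing along $2n,4n,\dots$ gives $a_n^+=\theta^++\bigO(e^{-cn})$. Similarly, if $z$ is an N-comeander, then $w$ reduces to a word over $D\cup\{\wild\}$ and is an N-comeander. This gives $a_n^-=\theta^-+\bigO(e^{-cn})$.
\end{proof}

\section{N-excursions above the threshold}\label{sec:sharp}

Above $p_c$ we know only that $e_n$ is not exponentially small. The main work is to turn this into a statement about typical words.

\begin{proposition}\label{prop:sharp}
If $p_c<p<1$, then $\E_p\,b(w[1,m])>0$ for some $m$.
\end{proposition}

We first deduce the main theorem.

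\begin{proof}[Proof of Theorem~\ref{th:main}(ii) and (iii)]
A feasible word has no dead factor. So if a dead N-walk exists, $e_n(p)$ decays exponentially for all $0<p<1$, and $p_c=1$.

Otherwise $S$ has a splitting by Lemma~\ref{lem:dead}. Propositions~\ref{prop:criterion} and~\ref{prop:sharp} give the formula for $p_c$ and the expansion in (ii). The limit is positive by~\eqref{eq:subexp}. Finally, $\E_p\,b(w_1)\ge2p-1$ shows that $p_c\le1/2$.
\end{proof}

\begin{remark}[Other parametrizations]
The theorem also yields sharp transitions in other natural families. Let each node handle one uniformly chosen protocol and each further protocol independently with probability $q$, and let $\nu_q$ be the law of its N-step. For $q<q'<1$, we obtain $\nu_{q'}$ from $\nu_q$ by adding protocols independently, and all of them are added with some probability $\eta>0$. So $\nu_{q'}=(1-\eta)\nu+\eta\delta_\wild$, where $\nu$ dominates $\nu_q$. If $e_n$ is not exponentially small under $\nu_q$, the same holds under $\nu$, and Theorem~\ref{th:main}(ii) applies to $\nu_{q'}$.
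\end{remark}

The proof of Proposition~\ref{prop:sharp} has three parts. We show that in a bi-infinite word every position lies in a feasible interval. From this we construct a splitting whose up letters are almost surely cancelled by what follows them. We then show that, after a small increase of $p$, a spare wildcard can be produced in finite expected time.

\subsection{Feasible intervals cover the line}\label{sec:cover}

In this subsection $w=(w_t)_{t\in\Z}$. Let $R_t$ be the supremum of the lengths of the feasible intervals containing $t$, with $R_t=0$ if there is none.

\begin{proposition}\label{prop:cover}
If $p_c<p<1$, then $\PP_p$-almost surely position $0$ lies in a feasible interval.
\end{proposition}

If long feasible intervals are rare, a long feasible word must consist largely of distant stretches that are matched to each other. The next definition describes such a pair of stretches.

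\begin{definition}[Ladder]
A \emph{ladder with $h$ rungs} between two words $u$ and $v$ consists of positions $i_h<\dots<i_1$ in $u$ and $j_1<\dots<j_h$ in $v$ such that $u_{i_l}\to v_{j_l}$ for all $l$, and all factors strictly between consecutive chosen positions of $u$ or of $v$ are feasible.
\end{definition}

In a ladder, the word $u[i_h,i_l]\,v[j_l,j_h]$ is feasible for each $l$.

\begin{lemma}\label{lem:ladder}
Let $p_0>p_c$, and suppose that $\PP_{p_0}(R_0<\infty)=1$. There are $\beta,\rho>0$ such that for all large $m$, two independent words of length $m$ have a ladder with at least $\beta m$ rungs with $\PP_{p_0}$-probability at least $\rho$.
\end{lemma}

\begin{proof}
Choose $r$ with $\PP_{p_0}(R_0\le r)\ge1/2$, and put $\alpha=1/(4r+4)$ and $\beta=\alpha/16$. For an interval $B$ of length $m$, let $X(B)$ be the least number of its positions left uncovered by disjoint feasible subintervals of $B$. In an optimal choice, the covered positions form at most $X(B)+1$ maximal runs, and each run is feasible. A position $t$ with $R_t\le r$ is uncovered or lies in a run of length at most $r$. So $B$ has at most $X(B)+r(X(B)+1)$ such positions. Taking expectations gives $\E X(B)\ge\alpha m$ for $m\ge4r$.

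Cut $[1,Nm]$ into $N$ blocks of length $m$. By Hoeffding's inequality, $\sum_BX(B)\ge\alpha Nm/2$ except with probability at most $e^{-\alpha^2N/2}$. Suppose that this bound holds and that $w[1,Nm]$ has a matching. Call a position \emph{external} if it is matched to another block. An arc inside a block encloses no external position, so the other positions of a block form feasible runs. Thus $B$ has at least $X(B)$ external positions, and at least $\alpha Nm/4=4\beta Nm$ arcs join distinct blocks.

Consider the simple graph on the blocks formed by these arcs. It is outerplanar, so it has fewer than $2N$ edges. Call an edge \emph{heavy} if it carries at least $\beta m$ arcs. The other edges carry at most $2\beta Nm$ arcs in total, and no edge carries more than $m$. So there are at least $2\beta N$ heavy edges. A block meets at most $1/\beta$ of them, so we can choose at least $\beta^2N$ heavy edges with distinct endpoints.

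The arcs between two given blocks form a ladder. Indeed, they are nested, and by planarity a position between two consecutive ones can be matched only within its own gap. The chosen heavy edges form one of at most $3^N$ noncrossing partial matchings of the blocks, and disjoint pairs of blocks are independent. If $\rho_m$ is the probability in the statement, we obtain
\[
e_{Nm}(p_0)\le e^{-\alpha^2N/2}+3^N\rho_m^{\beta^2N}.
\]
Let $N\to\infty$ through even values. By~\eqref{eq:subexp}, $\rho_m\ge3^{-1/\beta^2}$.
\end{proof}

A ladder gives a feasible interval only if its two sides are adjacent, and demanding this could cost a factor $m$ in probability. We recover that factor by sliding one side along the other and summing over the possible junctions.

\begin{lemma}\label{lem:slide}
Under the assumptions of Lemma~\ref{lem:ladder}, $\PP_{p_1}(R_0=\infty)>0$ for every $p_1\in(p_0,1)$.
\end{lemma}

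\begin{proof}
Take $m$ large and $\ell=\lfloor\beta m/2\rfloor$. Let $u$ and $v$ be independent bi-infinite words. Let $H_j$ be the event that $u[i',i]\,v[j,j']$ is feasible for some $i\in[1,m]$, $i'\le i-\ell+1$, and $j'\ge j+\ell-1$. A ladder with at least $\beta m$ rungs between $u[1,m]$ and $v[1,m]$ makes $H_j$ occur for at least $\beta m/2$ values $j\in[1,m]$. All the $H_j$ have the same probability. By Lemma~\ref{lem:ladder} and (F1),
\[
\PP_p(H_1)\ge\gamma:=\rho\beta/2\qquad\text{for all }p\ge p_0 .
\]

Let $A_\ell$ be the event that some feasible interval contains $[1,\ell]$. Fix $2\le t\le\ell$. Let $\pi_t$ be the probability that $A_\ell$ fails, but holds once $w_{t-1}$ and $w_t$ are turned into wildcards. Define
\[
W^{(i)}=\cdots u_{i-1}\,u_i\,v_1\,v_2\cdots,
\]
indexed so that $u_i$ is at position $t$. Each $W^{(i)}$ has the law of $w$. On $H_1$ we have $W^{(i)}\in A_\ell$ for some $i\in[1,m]$. Taking the largest such $i$, we see that either one of $W^{(m+1)}$, $W^{(m+2)}$ lies in $A_\ell$, or
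\[
W^{(i)}\in A_\ell\quad\text{and}\quad W^{(i+2)}\notin A_\ell\qquad\text{for some }i\in[1,m].
\]
The word $W^{(i+2)}$ arises from $W^{(i)}$ by inserting two letters at the junction, where they occupy positions $t-1$ and $t$. If we turn them into wildcards, then by (F2) a feasible interval $[x,y]\supseteq[1,\ell]$ of $W^{(i)}$ gives the feasible interval $[x-2,y]$. So for each $i$, the displayed event has probability at most $\pi_t$. Hence $\gamma\le2\PP_p(A_\ell)+m\pi_t$.

Let $J_t$ denote the influences of the decreasing function $1-\mathbf 1_{A_\ell}$. Changing the two letters one after the other gives $\pi_t\le J_{t-1}+J_t/p$, since $w^{t-1}$ has the law of $w$ conditioned on $w_{t-1}=\wild$. Summing over $t$ yields, for $p\ge p_0$,
\begin{equation}\label{eq:slide}
\sum_{t=1}^{\ell}J_t\ \ge\ \frac{p_0(\ell-1)}{2m}\,\big(\gamma-2\PP_p(A_\ell)\big).
\end{equation}
For large $m$ we have $\ell-1\ge\beta m/4$. If $\PP_{p_1}(A_\ell)\le\gamma/4$, the right-hand side is at least $p_0\beta\gamma/16$ on all of $[p_0,p_1]$. Lemma~\ref{lem:russo} therefore gives
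\[
\PP_{p_1}(A_\ell)\ge\min\big\{\gamma/4,\ (p_1-p_0)p_0\beta\gamma/16\big\}
\]
for arbitrarily large $\ell$. The events $A_\ell$ decrease, and $R_1=\infty$ on their intersection.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Pick $p_0\in(p_c,p)$. If $\PP_{p_0}(R_0=\infty)>0$ we use monotonicity, and otherwise Lemma~\ref{lem:slide}. In both cases $\PP_p(R_0=\infty)>0$.

Let $C_t^+$ be the event that there are feasible intervals $[i,j]$ with $i\le t$ and $j$ arbitrarily large, and define $C_t^-$ symmetrically. One of $C_0^+$, $C_0^-$ has positive probability, say $C_0^+$. Now $C_0^+\subseteq C_1^+$, and the two events have the same probability. So $C_0^+$ is shift invariant up to a null set, and by ergodicity it has probability $1$.
\end{proof}

\subsection{A splitting with positive drift}

\begin{lemma}\label{lem:absorb}
Let $p_c<p_0<1$. After possibly replacing $S$ and $\mu$ by their mirror images, there is a splitting such that
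\begin{enumerate}
\item[(a)] $\E_{p_0}\sigma(w_1)>0$;
\item[(b)] for each $s\in U$, $\PP_{p_0}$-almost surely $s\,w[1,t]$ is feasible for some $t\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S^+$ be the set of letters with the property in (b). Let $S^-$ be the set of letters $s$ such that almost surely $w[-t,-1]\,s$ is feasible for some $t\ge0$. Idle letters lie in both sets. By (F1), each of the two sets contains $\wild$ if it is nonempty.

Let $s$ be non-idle, and condition on $w_0=s$. By Proposition~\ref{prop:cover}, position $0$ is almost surely an endpoint of an arc in a matching of some interval. So it is the left or the right end of a feasible interval. These two events are conditionally independent, hence one of them has probability $1$. This proves $S=S^+\cup S^-$.

Let $D=S\setminus S^+$ and $D'=S\setminus S^-$. They are disjoint sets of non-idle letters. By (F3) we may assume $\mu_{p_0}(D)\le\mu_{p_0}(D')$. Then $D\ne S$, so $\wild\in S^+$. Let $U$ consist of $\wild$ and the non-idle letters of $S^+$, and let $F=S^+\setminus U$. Then (b) holds. If $D$ is empty, (a) is clear. Otherwise $S^-$ is nonempty, so $\wild\notin D'$ and
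\[
\mu_{p_0}(U)\ge\mu_{p_0}(D')+p_0>\mu_{p_0}(D).
\]

It remains to check that we have a splitting. Letters of $U$ contain a push, and letters of $D\subseteq S^-$ contain a pop. This settles the pairs that involve $\wild$. Let $s\in U$ be non-idle and $s'\in D$. Since $s'\notin S^+$, with positive probability $w_1=s'$ and no $w[1,t]$ with $t\ge1$ is feasible. On this event, $s\,w[1,t]$ still almost surely has a matching for some $t\ge1$. In it, $w_1$ cannot be unmatched or matched to the right. So it is matched to $s$, and $s\to s'$.
\end{proof}

\subsection{Producing wildcards in finite expected time}

Fix $p_c<p_0<p_1<1$; we prove Proposition~\ref{prop:sharp} at $p_1$. By (F3) we may use the splitting of Lemma~\ref{lem:absorb}. Constants in this subsection depend only on $\mu$, $p_0$, and $p_1$.

Let $\delta=\E_{p_0}\sigma(w_1)$. For a large integer $K$, put $j=\lfloor\delta K/2\rfloor$. The walk $\sigma(w[1,t])$ has drift at least $\delta$ for $p\ge p_0$. So there is $c>0$ such that, for these $p$ and large $K$,
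\begin{equation}\label{eq:drift}
\PP_p\big(\sigma(w[1,K])\le j\big)\le e^{-cK},\qquad
\PP_p\Big(\min_{t\ge0}\sigma(w[1,t])<-j\Big)\le e^{-cK}.
\end{equation}

\begin{definition}[Rounds]
A \emph{$K$-round} is a word that reduces to $d\,\wild^{|d|+1}$ for some word $d$ over $D\cup\{\wild\}$ with $|d|\le j$. Let $T_K\in\{1,2,\dots,\infty\}$ be the least $t$ such that $w[1,t]$ is a $K$-round.
\end{definition}

A round thus borrows at most $j$ up letters from its left, and returns them as wildcards with one to spare. A $K$-round remains one when letters are turned into wildcards, and every word that reduces to a $K$-round is a $K$-round. Moreover, $T_K$ is nonincreasing in $K$.

\begin{lemma}\label{lem:rounds}
Let $u$ be a word over $U$ of length $h\ge j$, and let $g_1,\dots,g_r$ be $K$-rounds with $r\ge h$. Then $u\,g_1\cdots g_r\Rightarrow\wild^{r-h}$.
\end{lemma}

\begin{proof}
Append $d\,\wild^{|d|+1}$ to a word over $U$ of length at least $j$, and cancel $d$ against its last $|d|$ letters. The net effect is to turn these letters into wildcards and to add one more wildcard. By induction, $u\,g_1\cdots g_r\Rightarrow u'\wild^r$ with $u'\in U^h$. Finally, $u'\wild^h$ is feasible.
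\end{proof}

\begin{lemma}\label{lem:finite}
For large $K$ we have $\PP_{p_0}(T_K=\infty)\le e^{-cK}$.
\end{lemma}

\begin{proof}
Suppose that $\min_t\sigma(w[1,t])=-i$ with $i\le j$. By~\eqref{eq:normal}, every long enough prefix reduces to a word in $D^iU^h$ for some $h$. Almost surely, the property in Lemma~\ref{lem:absorb}(b) holds for all shifts of $w$ at once. So these $h$ up letters can be cancelled one at a time, starting with the last, by extending the prefix. Hence infinitely many prefixes reduce to a word in $D^i$. Given the past, a prefix is followed by $i+1$ wildcards with probability $p_0^{i+1}$. By the conditional Borel--Cantelli lemma, this happens almost surely for one of these prefixes, and then $T_K<\infty$. Now apply~\eqref{eq:drift}.
\end{proof}

Lemma~\ref{lem:finite} gives no bound on the size of $T_K$ when it is finite. The next lemma improves any weak bound, at the price of a small increase of $p$.

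\begin{lemma}\label{lem:boost}
There is a constant $C$ such that the following holds for all large $K$, all $m\ge1$, and $p_0\le p'<p'+\varepsilon\le p_1$. If $\E_{p'}\min(T_K,m)\le m/K^2$, then
\[
\PP_{p'+\varepsilon}(T_K\ge m)\le\frac{C}{\varepsilon K^3}.
\]
\end{lemma}

\begin{proof}
Write $T=T_K$ and $f=\min(T,m)/m$. This is a decreasing function of $w[1,m]$. Fix $p\in[p',p_1]$. Then $1/m\le\E_pf\le K^{-2}$. We claim that
\begin{equation}\label{eq:AB}
\PP_p(T\ge m)\le\frac4{K^3}+\frac{C_1}{K}\sum_{t=1}^mJ_t(f)
\end{equation}
for a constant $C_1$. Integrating over $[p',p'+\varepsilon]$ with Lemma~\ref{lem:russo} then gives
\[
\varepsilon\,\PP_{p'+\varepsilon}(T\ge m)\le(4\varepsilon+C_1)K^{-3},
\]
which proves the lemma.

Let $M_t=\E_p[f\mid w_1,\dots,w_t]$ and $\Delta_t=M_t-M_{t-1}$. Then
\begin{equation}\label{eq:mart}
\PP_p(T\ge m)\le\E f^2=\E M_K^2+\sum_{t>K}\E\Delta_t^2 .
\end{equation}
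Call $t>K$ \emph{good} if $\sigma(w[t-K,t-1])>j$, and \emph{bad} otherwise. We bound separately the good times, the bad times, and the first term.

\smallskip
\emph{Good times.}
Let $\Gamma_t=M_t(w)-M_t(w^t)\ge0$. We show that $\Gamma_t\le4/K$ when $t$ is good; the reason is that a few rounds repair any damage done by $w_t$.

Fix $w[1,t]$. Cutting $w[t-K,t-1]$ at a minimum of its $\sigma$-walk, write $w[1,t-1]=xy$, where $|y|\le K$, $\sigma(y)>j$, and $\sigma$ is nonnegative on the prefixes of $y$. By~\eqref{eq:normal}, $yw_t$ reduces to a word over $U$ whose length $h$ satisfies $j\le h\le K+1$. Put $r=h+|y|+1\le2K+2$.

We generate the letters after time $t$ from independent infinite words $v^{(1)},\dots,v^{(r)},v$. Read $v^{(1)}$ until its first $K$-round $g_1$ is complete, then $v^{(2)}$ until its first $K$-round $g_2$ is complete, and so on. After $g_r$, read $v$. If some round is never completed, keep reading the current word. As we switch words at stopping times, the letters read are independent with law $\mu_p$.

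If all rounds are completed, Lemma~\ref{lem:rounds} gives $x\,y\,w_t\,g_1\cdots g_r\Rightarrow x\,\wild^{|y|+1}$. The right-hand side is $xy\wild$ with some letters turned into wildcards. So in all cases
\[
T(w)\le T(xy\wild v)+\sum_{l=1}^rT(v^{(l)}),\qquad\text{and hence}\qquad f(w)\le f(xy\wild v)+\sum_{l=1}^rf(v^{(l)}).
\]
Taking expectations gives $\Gamma_t\le r\,\E f\le4/K$.

Whether $t$ is good is determined by $w[1,t-1]$. Given this prefix, $\Delta_t$ is $\Gamma_t$ minus its mean. Since $\E\Gamma_t=J_t(f)$,
\begin{equation}\label{eq:good}
\E[\Delta_t^2;\ t\text{ good}]\le\E[\Gamma_t^2;\ t\text{ good}]\le\frac4KJ_t(f).
\end{equation}

\smallskip
\emph{Bad times.}
For $l\ge1$, let $\Lambda_l=[(l-1)K+1,(l+1)K]$, and condition on the letters before $\Lambda_l$. Then $g=M_{(l+1)K}$ is a decreasing function of the letters in $\Lambda_l$. Let $V$ be its conditional variance and $J$ the sum of its conditional influences. Let $Y$ be the conditional expectation of
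\[
\sum_{lK<t\le(l+1)K}\Delta_t^2\,\mathbf 1_{\{t\text{ bad}\}} .
\]
We have $Y\le V$ by orthogonality of martingale differences. We also have $Y\le Ke^{-cK}$ by~\eqref{eq:drift}, because the badness of these times depends only on letters in $\Lambda_l$. So $Y\le J/K$ if $V\le J/K$ or $J\ge K^2e^{-cK}$. In the remaining case, for large $K$,
\[
\frac V{4J^2}>\frac1{4KJ}>\frac{e^{cK}}{4K^3}\ge e^{cK/2},
\]
and Lemma~\ref{lem:variance} gives $Y\le V\le2C_0J/(cK)$. In every case $Y\le C_2J/K$ for a constant $C_2$. Now $\E J=\sum_{t\in\Lambda_l}J_t(f)$, and each position lies in at most two of the sets $\Lambda_l$. Therefore
\begin{equation}\label{eq:bad}
\sum_{t>K}\E[\Delta_t^2;\ t\text{ bad}]\le\frac{2C_2}K\sum_tJ_t(f).
\end{equation}

\smallskip
\emph{The first term.}
By~\eqref{eq:normal} and~\eqref{eq:drift}, except with probability at most $2e^{-cK}$, the word $w[1,K]$ reduces to a word in $D^iU^h$ with $i\le j\le h$. By Lemma~\ref{lem:rounds}, appending $h+i+1\le K+1$ rounds then produces a $K$-round. Generating the future as above gives $M_K\le K/m+(K+1)\E f\le3/K$. Hence, for large $K$,
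\[
\E M_K^2\le\frac3K\,\E f+2e^{-cK}\le\frac4{K^3}.
\]
Together with \eqref{eq:mart}, \eqref{eq:good}, and \eqref{eq:bad}, this proves~\eqref{eq:AB}.
\end{proof}

We now apply this lemma on a sequence of scales, with summable increases of $p$.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Choose $K_0$ so large that Lemmas~\ref{lem:finite} and~\ref{lem:boost} hold for $K\ge K_0$, and
\[
4K_0^{-1/2}\le p_1-p_0,\qquad 12CK_0^{-1/2}\le\tfrac12,\qquad e^{-cK_0}<\tfrac12K_0^{-2}.
\]
As $m\to\infty$, the ratio $\E_{p_0}\min(T_{K_0},m)/m$ tends to $\PP_{p_0}(T_{K_0}=\infty)$. By Lemma~\ref{lem:finite}, it is at most $K_0^{-2}/2$ for some $m=m_0$. Put $\chi=m_0/K_0^2$ and
\[
K_r=2^rK_0,\qquad m_r=4^rm_0,\qquad q_r=p_0+\sum_{l<r}K_l^{-1/2},\qquad \chi_r=\E_{q_r}\min(T_{K_r},m_r).
\]
Then $q_r\le p_1$, $m_r/K_r^2=\chi$, and $\chi_0\le\chi/2$. If $\chi_r\le\chi$, then monotonicity and Lemma~\ref{lem:boost} with $\varepsilon=K_r^{-1/2}$ give
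\[
\chi_{r+1}\le\chi_r+3m_r\,\PP_{q_{r+1}}(T_{K_r}\ge m_r)\le\chi_r+3C\chi K_r^{-1/2}.
\]
These increments sum to at most $\chi/2$. By induction, $\chi_r\le\chi$ for all $r$. So the stopping time $T_\infty=\min_KT_K$ satisfies $\E_{p_1}T_\infty\le\chi$.

Under $\PP_{p_1}$, cut $w_1w_2\cdots$ into consecutive pieces by repeated use of $T_\infty$. The pieces are independent and identically distributed, and each reduces to a word of balance at least $1$. By the strong law of large numbers, $w[1,m]$ almost surely consists of at least $m/\chi-o(m)$ complete pieces and $o(m)$ further letters. Thus $\liminf_m b(w[1,m])/m\ge1/\chi$. Since $b(w[1,m])/m\ge-1$, Fatou's lemma gives $\E_{p_1}b(w[1,m])>0$ for large $m$.
\end{proof}

\section{Noncrossing matchings in random graphs}\label{sec:graph}

We now prove Theorem~\ref{th:graph}. Join each pair of vertices of a countable set independently with probability $p$. A \emph{word} is now a sequence of distinct vertices. It is \emph{feasible} if it has a perfect matching in the graph that is noncrossing for this order. Define $e_n(p)$ as before and $p_c^G$ by~\eqref{eq:pc}. Feasibility is preserved by adding edges and by inserting feasible words, so \eqref{eq:subexp} still holds.

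\begin{lemma}\label{lem:graphfinite}
Let $\tau$ be the least $n\ge1$ such that $[1,n]$ is feasible. If $p_c^G<p<1$, then $\tau$ is almost surely finite.
\end{lemma}

\begin{proof}
The arguments of Section~\ref{sec:cover} apply to the random graph on $\Z$. We read $\to$ as adjacency and ``independent words'' as disjoint sequences of vertices. Events on disjoint vertex sets are independent, and the shift is ergodic. The law of the graph is invariant under relabeling, so the events $H_j$ have equal probabilities and each $W^{(i)}$ induces a copy of the random graph on $\Z$. The only change is in Lemma~\ref{lem:slide}. There, $\pi_t$ becomes the probability that $A_\ell$ fails but holds once the edge $\{t-1,t\}$ is added. This is itself the influence of that edge, so Russo's inequality for the edges $\{t-1,t\}$, $2\le t\le\ell$, gives the same conclusion. Thus vertex $0$ almost surely lies in a feasible interval.

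Call $t\ge1$ a \emph{right candidate} if $[1,t-1]$ is feasible, and define left candidates symmetrically. Vertex $0$ can be matched only to a candidate. The two sets of candidates are independent, have the same law up to reflection, and are independent of the edges at $0$. If they were finite with positive probability, then with positive probability $0$ would be adjacent to no candidate, a contradiction. So there are almost surely infinitely many right candidates. One of them, say $t$, is adjacent to $0$, and then $[0,t]$ is feasible. Shifting by one proves the claim.
\end{proof}

In this model a new vertex can always be cancelled by later ones, which permits a shorter argument than Lemma~\ref{lem:boost}. We tilt the measure and compare the result with a larger parameter. Stochastic comparison was used for percolation by Vanneuville~\cite{Van}.

\begin{lemma}\label{lem:tilt}
If $p_c^G<p'<1$, then $\tau$ has an exponential tail under $\PP_{p'}$.
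\end{lemma}

\begin{proof}
Pick $p\in(p_c^G,p')$ and $\lambda\in(0,1)$. Put $\kappa=\E_p\lambda^\tau$, and let $\nu$ have density $\lambda^\tau/\kappa$ with respect to $\PP_p$. Then $\nu(\tau>n)\le\lambda^n/\kappa$, and $\kappa\to1$ as $\lambda\to1$ by Lemma~\ref{lem:graphfinite}.

Reveal the vertices in order. Given the graph $G$ on $[1,t]$, let $A\subseteq[1,t]$ be the set of earlier neighbors of $t+1$. Its conditional law under $\nu$, relative to that under $\PP_p$, has density
\[
\varphi(A)=\E_p[\lambda^\tau\mid G,A]\,\big/\,\E_p[\lambda^\tau\mid G].
\]
This function is increasing and has mean $1$. It is constant if $\tau\le t$, so assume $\tau>t$.

Let $\tau'$ be the length of the shortest nonempty feasible interval starting at $t+1$. It has the law of $\tau$ and is independent of $(G,A)$. Deleting this interval leaves a fresh random extension of $G$, independent of $\tau'$ and $A$. If $\tilde\tau$ is the value of $\tau$ in that extension, then $\tau\le\tilde\tau+\tau'$. Hence $\varphi\ge\kappa$.

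For an upper bound, fix all edges except those from $t+1$ to $[1,t]$. A matching that realizes $\tau$ for $A=[1,t]$ uses at most one of these edges, and that edge is present with probability $p$. Averaging gives $1\ge p\,\varphi([1,t])+(1-p)\varphi(\emptyset)$, so $\varphi\le1+(1-\kappa)/p$.

Now reveal the edges at each new vertex one by one. Under $\nu$, each is present with conditional probability at most $(p+1-\kappa)/\kappa$. This is at most $p'$ when $\lambda$ is close to $1$. Then $\PP_{p'}$ dominates $\nu$, and $\PP_{p'}(\tau>n)\le\lambda^n/\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:graph}]
There are at most $2^n$ noncrossing perfect matchings, so $e_n\le2^np^{n/2}$ and $p_c^G\ge1/4$. For $p>1/2$, match each new vertex with the latest unmatched one whenever they are adjacent. The number of unmatched vertices is a positive recurrent birth-and-death chain. So $e_{2n}$ is bounded away from $0$, and $p_c^G\le1/2$.

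For $p<p_c^G$, repeat the proof of Theorem~\ref{th:main}(i). Directly after each of the $d$ unmatched vertices, insert a new vertex joined to it. This again costs a factor $p^{-d}$.

Let $p_c^G<p<1$ and let $n$ be even. Cut $[1,n]$ from the left into shortest nonempty feasible pieces and a remainder $y_1<\dots<y_{2r}$. The successive lengths are independent copies of $\tau$, and $\PP_p(\tau=2)=p$. By Lemma~\ref{lem:tilt} there is $\eta>0$ such that, with probability $1-\bigO(e^{-cn})$, at least $\eta n$ pieces have length $2$ and $r\le p^2\eta n/2$. No edge between a piece and the remainder has been examined.

Scan the pieces $\{x,x+1\}$ of length $2$ from right to left. Let $y_{2i-1},y_{2i}$ be the first two vertices of the remainder that are still unmatched. If both $\{x+1,y_{2i-1}\}$ and $\{x,y_{2i}\}$ are edges, use them in place of $\{x,x+1\}$. The new arcs are nested and cross no other piece. Each trial succeeds with probability $p^2$, independently of the earlier ones. So with probability $1-\bigO(e^{-cn})$ there are $r$ successes, and the matching is perfect.
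\end{proof}

\section{Conclusion}

The two open regimes of the one-protocol model, exponential decay and exponentially fast convergence to a product, persist for any number of protocols, and a single threshold separates them. Three questions remain.

First, we do not determine the behavior at $p_c$. For one protocol, the orders $n^{-1/2}$ and $n^{-3/2}$ both occur there~\cite{PW}. It would be interesting to know which exponents are possible in general, especially when the limit jumps.

Second, we do not compute $p_c$. Theorem~\ref{th:main}(iii) gives upper bounds, each obtained by a finite calculation, whose infimum is $p_c$. We have no estimate for their rate of convergence.

Third, our steps change the stack by at most one symbol. A step such as a protocol conversion, which pops one symbol and pushes another, interacts with both sides of its position. The independence argument of Lemma~\ref{lem:absorb} then breaks down, and a substitute is needed to extend Theorem~\ref{th:main} to such steps.

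\end{document}
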